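\documentclass[12pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bigO}{\mathscr{O}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[The infinite mass limit without correctors]{The infinite mass limit for the MIT bag model, without correctors}
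\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, MIT bag model, infinite mass limit, eigenvalue asymptotics}

\begin{document}

\begin{abstract}
Let $H_m$ be the three-dimensional Dirac operator whose mass is raised by $m$ outside a smooth bounded open set. Arrizabalaga, Le Treust, Mas and Raymond proved that the eigenvalues of $|H_m|$ converge to those of the modulus of the MIT bag operator, and computed the correction of order $1/m$ at the lowest level. A short proof of their theorem is given. The only test functions are the MIT bag spinors continued by an exponential tail. The argument applies to every level and bounds the remainder by $\bigO(m^{-3/2})$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A relativistic particle can be trapped in a region $\Omega$ by making it very heavy everywhere else. This mechanism underlies the quark models of \cite{Bog,Chodos} and the planar billiards of \cite{BM}. In the limit, the exterior is replaced by a condition on $\pa\Omega$, the MIT bag condition. The convergence of the spectrum was proved in the plane in \cite{SV} and in space in \cite{ALMR}. The latter paper also gives the first correction to the lowest level. Its proof goes through an exterior minimization problem, Agmon estimates, an auxiliary Robin Laplacian and elliptic estimates that are uniform in the mass. The purpose of this note is to obtain the same theorem by a much shorter route.

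The leading order has since been revisited several times: by monotone convergence of forms in \cite{MOP}, and in the norm resolvent sense in \cite{BCLS,BBZ,BKMP}. For the next order, the preprints \cite{Ben,Dum} expand the resolvent by the boundary layer method of \cite{BC} and then perform a finite-dimensional reduction.

The closest work is that of Dumant \cite{Dum}. The three facts collected in Section~\ref{sec:ext} appear, in slightly different form, in \cite[Section 2.1]{Dum}, and so does the resolvent estimate of Section~\ref{sec:first}. No novelty is claimed for them, and they are proved here in full. To reach the order $1/m$, Dumant adds an interior corrector, which solves an inhomogeneous boundary value problem, and two further exterior profiles \cite[Theorem 2.6]{Dum}. He applies this expansion to resonances and points out that it can also be used for eigenvalues when $\Omega$ is bounded. What the present note adds is that this second stage can be omitted. The leading profile already determines the term of order $1/m$, and the min-max principle extracts it.

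\subsection{The Dirac operator with a large exterior mass}
Fix $m_0\in\R$ and a bounded open set $\Omega\subset\R^3$ with smooth boundary $\Gamma$, and put $\Omega'=\R^3\setminus\overline\Omega$. Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the $4\times4$ Dirac matrices. They are Hermitian, they anticommute pairwise, and their squares equal $1$. Set
\[
H=-i\alpha\cdot\nabla+m_0\beta,\qquad H_m=H+m\chi_{\Omega'}\beta\qquad(m\geq1),
\]
where $\chi_{\Omega'}$ is the indicator function of $\Omega'$. As a bounded symmetric perturbation of the free Dirac operator, $H_m$ is self-adjoint on $H^1(\R^3)$. All function spaces consist of $\C^4$-valued functions.

\begin{notation}
We write $\n$ for the unit normal on $\Gamma$ pointing out of $\Omega$, and $\kappa_1,\kappa_2$ for the eigenvalues of $\mathrm d\n$. We put $\kappa=\kappa_1+\kappa_2$ and $K=\kappa_1\kappa_2$. The tangential gradient $\nabla_s$ acts componentwise. The product $\ip{\cdot}{\cdot}$ of $\C^4$ is linear on the right, and $\ip{\cdot}{\cdot}_U$, $\|\cdot\|_U$ refer to $L^2(U)$. A norm without subscript is that of $L^2(\R^3)$, or an operator norm. Constants $C$ never depend on $m$.
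\end{notation}

\begin{definition}
Let $\B=-i\beta(\alpha\cdot\n)$ and $\Xi^\pm=\frac12(1\pm\B)$. The MIT bag operator $H^\Omega$ is the restriction of $H$ to
\[
\Dom(H^\Omega)=\{u\in H^1(\Omega):\ \B u=u\text{ on }\Gamma\}.
\]
\end{definition}

The matrix $\B$ is Hermitian and $\B^2=1$, so $\Xi^\pm$ are complementary orthogonal projections. It commutes with $\alpha\cdot e$ when $e\perp\n$, and
\begin{equation}\label{eq:alg}
-i\alpha\cdot\n=\beta\B,\qquad \beta\,\Xi^+=\Xi^-\beta .
\end{equation}

Apart from textbook material, we take two facts from the literature. Neither involves $m$, and both are needed to state the theorem.
\begin{enumerate}[\rm (a)]
\item $H^\Omega$ is self-adjoint in $L^2(\Omega)$; see \cite[Theorem 3.2]{OBV}. Hence $(H^\Omega-i)^{-1}$ is bounded from $L^2(\Omega)$ to $H^1(\Omega)$, by the closed graph theorem, and it is compact in $L^2(\Omega)$.
\item The eigenfunctions of $H^\Omega$ belong to $H^2(\Omega)$; see \cite[Section 2.1]{MOP} or \cite[Theorem 3.2]{BBZ}.
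\end{enumerate}

\subsection{Heuristics and results}

\begin{notation}
Let $\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of $|H^\Omega|$, listed with multiplicity, and let
\[
\lambda_{k,m}=\inf_{\substack{V\subset H^1(\R^3)\\ \dim V=k}}\ \sup_{\psi\in V\setminus\{0\}}\frac{\|H_m\psi\|}{\|\psi\|}\qquad(k\geq1).
\]
\end{notation}

By the min-max principle \cite[Section XIII.1]{RS}, no $\lambda_{k,m}$ exceeds the bottom of the essential spectrum of $|H_m|$. Those lying strictly below it are exactly the eigenvalues of $|H_m|$ in that range, listed with multiplicity.

\subsubsection{Heuristics}
At a small distance $t$ outside $\Omega$, the dominant part of $H_m$ is $\beta(\B\pa_t+m)$. It annihilates $e^{-mt}w$ when $\B w=w$. An eigenfunction of $H^\Omega$ can therefore be continued by such a tail, and this yields a quasimode of $H_m$ whose residual $r$ has norm $\bigO(m^{-1/2})$. According to the classical Temple--Kato estimate \cite{Kato}, the Rayleigh quotient then gives the eigenvalue up to $\bigO(\|r\|^2)=\bigO(m^{-1})$. This is the size of the term we want, so a corrector seems to be needed.

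However, that error is the pairing of $r$ with a reduced resolvent applied to $r$. The residual is supported outside $\Omega$, and on such functions the resolvent gains a factor $m^{-1/2}$. The error is thus only $\bigO(m^{-3/2})$, and it remains to compute the Rayleigh quotient.

\subsubsection{The main theorem}

\begin{theorem}\label{thm:main}
The following statements hold as $m\to+\infty$.
\begin{enumerate}[\rm (i)]
\item For each $k\geq1$, $\lambda_{k,m}\to\lambda_k$.
\item Let $\lambda=\lambda_{k_0+1}=\dots=\lambda_{k_0+k_1}$ be an eigenvalue of $|H^\Omega|$ of multiplicity $k_1$, and let $E=\ker(|H^\Omega|-\lambda)$. Then, for $1\leq k\leq k_1$,
\[
\lambda_{k_0+k,m}^2=\lambda^2+\frac{\nu_{\lambda,k}}{m}+\bigO(m^{-3/2}),\qquad
\nu_{\lambda,k}=\inf_{\substack{V\subset E\\ \dim V=k}}\ \sup_{\substack{u\in V\\ \|u\|_\Omega=1}}\eta_\lambda(u),
\]
where
\[
\eta_\lambda(u)=\frac12\int_\Gamma\Big(|\nabla_su|^2-\Big|\Big(\pa_\n+\frac\kappa2+m_0\Big)u\Big|^2+\Big(K-\frac{\kappa^2}{4}-\lambda^2\Big)|u|^2\Big)\dx\Gamma .
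\]
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{ALMR} consists of (i) and of the case $k_0=0$ of (ii), with remainder $o(1/m)$.
\end{remark}

\begin{remark}
Once (a) and (b) are granted, the proof only requires $\Gamma$ to be of class $\mathcal C^3$. No regularity estimate for the eigenfunctions of $H_m$ is used.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:ext} introduces the test functions and the estimates in $\Omega'$. Section~\ref{sec:bdy} rewrites $\eta_\lambda$ in the form in which it will appear. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{About the exterior layer}\label{sec:ext}

Choose $\delta>0$ so small that $(s,t)\mapsto s+t\n(s)$ is a diffeomorphism from $\Gamma\times(-2\delta,2\delta)$ onto a neighborhood of $\Gamma$, on which $t$ is the signed distance to $\Gamma$. Extend $\n$, $\B$ and $\Xi^\pm$ to this neighborhood by making them independent of $t$, so that $\nabla t=\n$. Let $\cV=\{0<t<\delta\}\subset\Omega'$, and fix $\zeta\in\mathcal C_c^\infty((-\delta,\delta);\R)$ with $\zeta(0)=1$.

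For $u\in\Dom(H^\Omega)$, define $\widetilde u$ on $\Omega'$ by
\[
\widetilde u\big(s+t\n(s)\big)=\zeta(t)\,\Xi^+(s)\,u\big(s-t\n(s)\big)\quad\text{in }\cV,\qquad \widetilde u=0\quad\text{in }\Omega'\setminus\cV .
\]
Then
\begin{equation}\label{eq:tilde}
\B\widetilde u=\widetilde u\ \text{ in }\cV,\qquad \widetilde u=u\ \text{ on }\Gamma,\qquad
\|\widetilde u\|_{H^j(\Omega')}\leq C\|u\|_{H^j(\Omega)}\quad(j=1,2),
\end{equation}
where the case $j=2$ concerns those $u$ that lie in $H^2(\Omega)$. Our test functions are
\[
J_mu=\begin{cases}u&\text{in }\Omega,\\ e^{-mt}\,\widetilde u&\text{in }\Omega'.\end{cases}
\]
The two traces agree, so $J_m$ is a linear map from $\Dom(H^\Omega)$ to $H^1(\R^3)$. We also set $R_m=(H_m-i)^{-1}$. The next proposition contains all the estimates that we need.

\begin{proposition}\label{prop:ext}
There is $C>0$ such that the following holds for all $m\geq1$.
\begin{enumerate}[\rm (i)]
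\item If $u\in\Dom(H^\Omega)$, then $H_mJ_mu$ equals $Hu$ in $\Omega$ and $e^{-mt}H\widetilde u$ in $\Omega'$.
\item If $F,G\in H^1(\Omega')$ vanish outside $\cV$, then
\begin{gather}
\|e^{-mt}F\|_{\Omega'}\leq Cm^{-1/2}\|F\|_{H^1(\Omega')},\label{eq:layer1}\\
\Big|\ip{e^{-mt}F}{e^{-mt}G}_{\Omega'}-\frac1{2m}\ip FG_\Gamma\Big|\leq Cm^{-3/2}\|F\|_{H^1(\Omega')}\|G\|_{H^1(\Omega')}.\label{eq:layer2}
\end{gather}
\item If $g\in L^2(\R^3)$ vanishes in $\Omega$, then
\begin{equation}\label{eq:gain}
\|R_mg\|\leq Cm^{-1/2}\|g\| .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:alg}, in $\cV$ we have
\[
(H+m\beta)(e^{-mt}\widetilde u)=e^{-mt}\big(H\widetilde u+m\beta(1-\B)\widetilde u\big),
\]
and the last term vanishes by \eqref{eq:tilde}.

(ii) The divergence theorem, applied to the field $e^{-2mt}\ip FG\n$, gives
\[
2m\int_{\cV}e^{-2mt}\ip FG\dx x=\ip FG_\Gamma+\int_{\cV}e^{-2mt}\operatorname{div}\big(\ip FG\n\big)\dx x .
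\]
The modulus of the last integral is at most
\[
C\big(\|e^{-mt}F\|_{\Omega'}\|G\|_{H^1(\Omega')}+\|F\|_{H^1(\Omega')}\|e^{-mt}G\|_{\Omega'}\big).
\]
Taking $G=F$, and using $e^{-mt}\leq1$ and the trace theorem, we get \eqref{eq:layer1}. Inserting \eqref{eq:layer1} in the same bound gives \eqref{eq:layer2}.

(iii) Let $\psi\in H^1(\R^3)$. Since $\beta$ anticommutes with the symmetric operator $-i\alpha\cdot\nabla$, the number $\ip{\beta\psi}{-i\alpha\cdot\nabla\psi}_{\R^3}$ is purely imaginary. Therefore
\[
m\|\psi\|_{\Omega'}^2=\Re\ip{\beta\psi}{H_m\psi}_{\R^3}-m_0\|\psi\|^2\leq(1+|m_0|)\,\|(H_m+i)\psi\|^2,
\]
because $\|(H_m+i)\psi\|^2=\|H_m\psi\|^2+\|\psi\|^2$. This says that $\|\chi_{\Omega'}R_m^*\|\leq Cm^{-1/2}$. The adjoint $R_m\chi_{\Omega'}$ has the same norm.
\end{proof}

\section{A Dirac operator on the boundary}\label{sec:bdy}

The parameter $m$ plays no role in this section, whose goal is the following formula.

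\begin{proposition}\label{prop:eta}
Let $u\in\ker(|H^\Omega|-\lambda)$ and $v=H^\Omega u$. Then
\[
2\eta_\lambda(u)=2\Re\ip v{H\widetilde u}_\Gamma-\|v\|_\Gamma^2-\lambda^2\|u\|_\Gamma^2 .
\]
\end{proposition}

\subsection{Two tangential identities}
On $\Gamma$, consider the operators
\[
A=-i\alpha\cdot\nabla_s,\qquad \cD=\Xi^+A .
\]
The second identity below is a version of the Schr\"odinger--Lichnerowicz formula; compare \cite[Section 2.2]{MOP}. We prove it directly.

\begin{lemma}\label{lem:surf}
If $u\in H^1(\Gamma)$ and $\B u=u$, then
\[
Au=\cD u+\frac\kappa2\beta u,\qquad
\|\cD u\|_\Gamma^2=\int_\Gamma\Big(|\nabla_su|^2+\Big(K-\frac{\kappa^2}4\Big)|u|^2\Big)\dx\Gamma .
\]
\end{lemma}

\begin{proof}
At a given point of $\Gamma$, choose principal directions $e_1,e_2$ such that $(e_1,e_2,\n)$ is a positively oriented orthonormal basis. Let $\pa_j$ be the derivative along $e_j$, and put $a_j=\alpha\cdot e_j$ and $w_j=a_j\pa_ju$. Thus $Au=-i(w_1+w_2)$.

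Differentiating $\B u=u$ gives $2\Xi^-\pa_ju=(\pa_j\B)u=-i\kappa_j\beta a_ju$. As $a_j$ commutes with $\Xi^-$ and $a_j\beta a_j=-\beta$, it follows that
\begin{equation}\label{eq:wj}
\Xi^-w_j=\frac i2\kappa_j\beta u .
\end{equation}
Hence $\Xi^-Au=\frac\kappa2\beta u$, which is the first identity.

Next, $1=\B+2\Xi^-$ and \eqref{eq:wj} give
\[
\ip{w_1}{w_2}=\ip{\pa_1u}{\Theta\pa_2u}+\frac K2|u|^2,\qquad\text{where}\quad \Theta=a_1\B a_2=-i\beta\alpha_1\alpha_2\alpha_3 .
\]
Since $|Au|^2=|\cD u|^2+\frac{\kappa^2}4|u|^2$ and $|w_1|^2+|w_2|^2=|\nabla_su|^2$, we obtain
\[
|\cD u|^2+\frac{\kappa^2}4|u|^2=|\nabla_su|^2+K|u|^2+2\Re\ip{\pa_1u}{\Theta\pa_2u}.
\]
The matrix $\Theta$ is constant and $\Theta^*=-\Theta$. So, for any smooth $u$, the $2$-form $2\Re\ip{\pa_1u}{\Theta\pa_2u}\dx\Gamma$ is the differential of the $1$-form $\ip u{\Theta\,\mathrm du}$, and its integral vanishes by Stokes' theorem. By density, the integral vanishes for every $u\in H^1(\Gamma)$. The second identity follows.
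\end{proof}

\subsection{Proof of Proposition~\ref{prop:eta}}
By (b) and \eqref{eq:tilde}, both $u$ and $\widetilde u$ are in $H^2$, and they have the same trace, which lies in $H^1(\Gamma)$. On $\Gamma$, \eqref{eq:alg} gives
\[
H=A+\beta\B\pa_\n+m_0\beta .
\]

We first apply this to $\widetilde u$. Since $\B$ does not depend on $t$, both $\widetilde u$ and $\pa_\n\widetilde u$ take values in the range of $\Xi^+$, which $\beta$ maps to the range of $\Xi^-$. Thus $\Xi^+H\widetilde u=\cD u$. As $v\in\ker(|H^\Omega|-\lambda)$ satisfies the boundary condition, we get
\[
2\Re\ip v{H\widetilde u}_\Gamma-\|v\|_\Gamma^2=2\Re\ip v{\cD u}_\Gamma-\|v\|_\Gamma^2=\|\cD u\|_\Gamma^2-\|v-\cD u\|_\Gamma^2 .
\]

We now apply it to $u$. The first identity of Lemma~\ref{lem:surf} and $\beta u=\beta\B u$ give
\[
v-\cD u=\beta\B\Big(\pa_\n+\frac\kappa2+m_0\Big)u\qquad\text{on }\Gamma .
\]
The matrix $\beta\B$ is unitary, so the second identity of Lemma~\ref{lem:surf} shows that
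\[
\|\cD u\|_\Gamma^2-\|v-\cD u\|_\Gamma^2-\lambda^2\|u\|_\Gamma^2=2\eta_\lambda(u).
\]
This proves the proposition. \qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The leading term}\label{sec:first}
Let $R=(H^\Omega-i)^{-1}\oplus0$, acting on $L^2(\R^3)=L^2(\Omega)\oplus L^2(\Omega')$. Given $f\in L^2(\R^3)$, set
\[
u=(H^\Omega-i)^{-1}(f|_\Omega),\qquad g=f-(H_m-i)J_mu .
\]
By (a) and \eqref{eq:tilde}, $\|\widetilde u\|_{H^1(\Omega')}\leq C\|f\|$. By Proposition~\ref{prop:ext}(i), $g$ vanishes in $\Omega$ and $\|g\|\leq C\|f\|$. Since
\[
R_mf-Rf=R_mg+\chi_{\Omega'}J_mu,
\]
the estimates \eqref{eq:gain} and \eqref{eq:layer1} give $\|R_m-R\|\leq Cm^{-1/2}$.

For a bounded operator $T$, the number
\[
s_k(T)=\sup_{\dim V=k}\ \inf_{f\in V,\ \|f\|=1}\|Tf\|
\]
is a $1$-Lipschitz function of $T$ for the operator norm. Writing $f=(H_m-i)\psi$, we see that $s_k(R_m)=(1+\lambda_{k,m}^2)^{-1/2}$. The singular values of the compact operator $R$ are $s_k(R)=(1+\lambda_k^2)^{-1/2}$. Item (i) of Theorem~\ref{thm:main} follows.

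\subsection{The term of order \texorpdfstring{$1/m$}{1/m}}
Choose $\eps>0$ such that $\lambda$ is the only eigenvalue of $|H^\Omega|$ in $I=[\lambda-\eps,\lambda+\eps]$, and let $P_m$ be the spectral projection of $|H_m|$ for $I$. By item (i), for $m$ large, $\lambda_{j,m}\in I$ exactly when $k_0<j\leq k_0+k_1$, and $\lambda_{k_0+k_1+1,m}>\lambda+\eps$. Hence $P_m$ has rank $k_1$, and the eigenvalues of $|H_m|$ on its range are $\lambda_{k_0+1,m},\dots,\lambda_{k_0+k_1,m}$.

From now on $u\in E$, and all remainders are uniform for $\|u\|_\Omega\leq1$. Recall that $E$ is a finite-dimensional subspace of $H^2(\Omega)$. Put
\[
v=H^\Omega u,\qquad r=H_mJ_mu-J_mv .
\]
Then $v\in E$ and $\|v\|_\Omega=\lambda\|u\|_\Omega$. By Proposition~\ref{prop:ext}(i), $r$ vanishes in $\Omega$ and equals $e^{-mt}(H\widetilde u-\widetilde v)$ in $\Omega'$. Here $H\widetilde u-\widetilde v$ is bounded in $H^1(\Omega')$ by \eqref{eq:tilde}. So \eqref{eq:layer1} and \eqref{eq:gain} give
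\begin{equation}\label{eq:r}
\|r\|=\bigO(m^{-1/2}),\qquad\|R_mr\|=\bigO(m^{-1}).
\end{equation}

\subsubsection{Projecting the test functions}

\begin{lemma}\label{lem:proj}
We have $\|P_mr\|=\bigO(m^{-1})$ and $\|(1-P_m)J_mu\|=\bigO(m^{-1})$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:r}, because $P_mr=(H_m-i)P_mR_mr$ and $\|(H_m-i)P_m\|\leq1+\lambda+\eps$.

The space $E$ has an orthonormal basis of eigenfunctions of $H^\Omega$. For the second bound we may therefore assume that $v=\mu u$ with $\mu=\pm\lambda$. Then $(H_m-\mu)J_mu=r$, and so
\[
(1-P_m)J_mu=h(H_m)R_mr,\qquad
h(x)=\begin{cases}\dfrac{x-i}{x-\mu}&\text{if }|x|\notin I,\\[2mm] 0&\text{if }|x|\in I.\end{cases}
\]
The function $h$ is bounded on $\R$ and independent of $m$, so \eqref{eq:r} applies again.
\end{proof}

\subsubsection{The Rayleigh quotient}
Let $\|u\|_\Omega=1$ and $\psi=P_mJ_mu$. By Lemma~\ref{lem:proj} and \eqref{eq:layer1},
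\begin{equation}\label{eq:norm}
\|\psi\|^2=\|J_mu\|^2+\bigO(m^{-2})=1+\bigO(m^{-1}).
\end{equation}
Moreover $H_m\psi=P_mJ_mv+P_mr$. Applying Lemma~\ref{lem:proj} to $u$ and to $v$, and using \eqref{eq:r}, we find
\begin{align*}
\|H_m\psi\|^2&=\|P_mJ_mv\|^2+2\Re\ip{P_mJ_mv}{r}_{\R^3}+\|P_mr\|^2\\
&=\|J_mv\|^2+2\Re\ip{J_mv}{r}_{\R^3}+\bigO(m^{-3/2}).
\end{align*}
Subtract $\lambda^2\|\psi\|^2$, using the first equality in \eqref{eq:norm}. The integrals over $\Omega$ cancel, since $\|v\|_\Omega=\lambda\|u\|_\Omega$ and $r=0$ in $\Omega$. What remains is
\begin{align*}
\|H_m\psi\|^2-\lambda^2\|\psi\|^2
&=\int_{\cV}e^{-2mt}\Big(2\Re\ip{\widetilde v}{H\widetilde u}-|\widetilde v|^2-\lambda^2|\widetilde u|^2\Big)\dx x+\bigO(m^{-3/2})\\
&=\frac{\eta_\lambda(u)}m+\bigO(m^{-3/2}),
\end{align*}
where the last step uses \eqref{eq:layer2} and Proposition~\ref{prop:eta}. Dividing by \eqref{eq:norm}, we obtain
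\begin{equation}\label{eq:rayleigh}
\frac{\|H_mP_mJ_mu\|^2}{\|P_mJ_mu\|^2}=\lambda^2+\frac{\eta_\lambda(u)}m+\bigO(m^{-3/2}),
\end{equation}
uniformly on the unit sphere of $E$.

\subsubsection{Conclusion}
By \eqref{eq:norm}, for $m$ large the linear map $P_mJ_m$ is injective from $E$ to the range of $P_m$. Both spaces have dimension $k_1$, so it is bijective. The min-max principle for $H_m^2$ on the range of $P_m$ therefore reads
\[
\lambda_{k_0+k,m}^2=\inf_{\substack{V\subset E\\ \dim V=k}}\ \sup_{\substack{u\in V\\ \|u\|_\Omega=1}}\frac{\|H_mP_mJ_mu\|^2}{\|P_mJ_mu\|^2}\qquad(1\leq k\leq k_1).
\]
Inserting \eqref{eq:rayleigh} gives item (ii) and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{ALMR}
N.~Arrizabalaga, L.~Le~Treust, A.~Mas, and N.~Raymond.
\newblock The MIT bag model as an infinite mass limit.
\newblock {\em J. \'Ec. polytech. Math.}, 6:329--365, 2019. arXiv:1808.09746.

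\bibitem{BCLS}
J.-M. Barbaroux, H.~Cornean, L.~Le~Treust, and E.~Stockmeyer.
\newblock Resolvent convergence to Dirac operators on planar domains.
\newblock {\em Ann. Henri Poincar\'e}, 20:1877--1891, 2019.

\bibitem{Ben}
B.~Benhellal.
\newblock Spectral asymptotic for the infinite mass Dirac operator in bounded domain.
\newblock Preprint, arXiv:1909.03769, 2019.

\bibitem{BBZ}
B.~Benhellal, V.~Bruneau, and M.~Zreik.
\newblock A Poincar\'e--Steklov map for the MIT bag model.
\newblock {\em Anal. PDE}, 17(8):2923--2970, 2024.

\bibitem{BKMP}
B.~Benhellal, N.~K\"orner, D.~Machado, and K.~Pankrashkin.
\newblock MIT bag model and infinite mass limit in non-smooth domains.
\newblock Preprint, arXiv:2609.08791, 2026.

\bibitem{BM}
M.~V. Berry and R.~J. Mondragon.
\newblock Neutrino billiards: time-reversal symmetry-breaking without magnetic fields.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 412:53--74, 1987.

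\bibitem{Bog}
P.~Bogolioubov.
\newblock Sur un mod\`ele \`a quarks quasi-ind\'ependants.
\newblock {\em Ann. Inst. H. Poincar\'e Sect. A}, 8:163--189, 1968.

\bibitem{BC}
V.~Bruneau and G.~Carbou.
\newblock Spectral asymptotic in the large coupling limit.
\newblock {\em Asymptot. Anal.}, 29:91--113, 2002.

\bibitem{Chodos}
A.~Chodos, R.~L. Jaffe, K.~Johnson, C.~B. Thorn, and V.~F. Weisskopf.
\newblock New extended model of hadrons.
\newblock {\em Phys. Rev. D}, 9:3471--3495, 1974.

\bibitem{Dum}
H.~Dumant.
\newblock Resonances in the infinite mass limit.
\newblock Preprint, arXiv:2612.02424, 2026.

\bibitem{Kato}
T.~Kato.
\newblock On the upper and lower bounds of eigenvalues.
\newblock {\em J. Phys. Soc. Japan}, 4:334--339, 1949.

\bibitem{MOP}
A.~Moroianu, T.~Ourmi\`eres-Bonafos, and K.~Pankrashkin.
\newblock Dirac operators on hypersurfaces as large mass limits.
\newblock {\em Comm. Math. Phys.}, 374:1963--2013, 2020. arXiv:1811.03340.

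\bibitem{OBV}
T.~Ourmi\`eres-Bonafos and L.~Vega.
\newblock A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions.
\newblock {\em Publ. Mat.}, 62:397--437, 2018.

\bibitem{RS}
M.~Reed and B.~Simon.
\newblock {\em Methods of Modern Mathematical Physics IV: Analysis of Operators}.
\newblock Academic Press, New York, 1978.

\bibitem{SV}
E.~Stockmeyer and S.~Vugalter.
\newblock Infinite mass boundary conditions for Dirac operators.
\newblock {\em J. Spectr. Theory}, 9:569--600, 2019.

\end{thebibliography}

\end{document}
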